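\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{Q}[thm]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Pkl}{P_\kappa\lambda}
\newcommand{\cofinal}{[\mathrm{cofinal}]}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Fan}{Fan}

\title{Two-cardinal square bracket relations make an\\
inaccessible cardinal strongly compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be inaccessible but not strongly compact. We show that, for all
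large $\lambda$, the nested pairs from $\Pkl$ have a colouring that takes
each of $\lambda^{<\kappa}$ colours on every cofinal set. Under $\GCH$ such a
colouring exists whenever $\lambda>\kappa$ and $\kappa$ is not mildly
$\lambda$-ineffable. In particular, under $\GCH$, Jech's partition property
for pairs implies mild ineffability at the same level.
\end{abstract}

\section{Introduction}

An uncountable cardinal $\kappa$ is weakly compact exactly when
$\kappa\to(\kappa)^2_2$. In search of a similar description of larger
cardinals, Jech \cite{Jech} replaced the linear order $\kappa$ by the directed
set $\Pkl$ of subsets of $\lambda$ of size less than $\kappa$. For
$H\subseteq\Pkl$, let $[H]^2$ be the set of pairs $(x,y)\in H\times H$ with
$x\subsetneq y$.

\begin{defin}
$\Part(\kappa,\lambda)$ asserts that every $c:[\Pkl]^2\to 2$ is constant on
$[H]^2$ for some cofinal $H\subseteq\Pkl$. For a cardinal $\theta\geq2$, the
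\emph{square bracket relation}
\[
\Pkl\to\cofinal^2_\theta
\]
asserts that every $c:[\Pkl]^2\to\theta$ misses at least one colour on $[H]^2$
for some cofinal $H\subseteq\Pkl$.
\end{defin}

The square bracket relation is $\Part(\kappa,\lambda)$ when $\theta=2$. It
becomes weaker as $\theta$ grows, and it is trivial once
$\theta>\lambda^{<\kappa}$.

Jech observed that $\Part(\kappa,\lambda)$ makes $\kappa$ weakly compact.
Menas \cite{Menas} proved that it holds for all $\lambda$ if $\kappa$ is
supercompact. Magidor \cite{Magidor} had shown that the version with
stationary homogeneous sets, taken for all $\lambda$, implies
supercompactness. For cofinal homogeneous sets the corresponding lower bound
came three decades later.

\begin{thm}[Matet, \cite{Matet06}]\label{matet}
If $\Part(\kappa,\lambda)$ holds for every $\lambda\geq\kappa$, then $\kappa$
is strongly compact.
\end{thm}

We consider two questions that go beyond this theorem. The first concerns the
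number of colours. A classical problem of Erd\H{o}s and Hajnal \cite{EH} asks
whether an inaccessible $\kappa$ with $\kappa\to[\kappa]^2_\kappa$ has to be
weakly compact. Its two-cardinal form reads as follows.

\begin{Q}\label{q1}
Suppose that $\kappa$ is inaccessible and that $\Pkl\to\cofinal^2_\lambda$ for
every $\lambda\geq\kappa$. Must $\kappa$ be strongly compact?
\end{Q}

Negative square bracket relations on $\Pkl$ go back to Todor\v{c}evi\'{c}
\cite{Tod} and Velleman \cite{Vel}, who treated $\kappa=\omega_1$. Matet and
Shelah \cite{MS} and Matet \cite{Matet08} obtained negative relations relative
to a suitably chosen cofinal subset of $\Pkl$. These hold even at strongly
compact cardinals, so they do not address Question~\ref{q1}.

The second question concerns a single $\lambda$. The local form of strong
compactness appropriate here is due to Di Prisco and Zwicker \cite{DZ}; see
also \cite{Carr85}.

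\begin{defin}
A \emph{list} on $P_\kappa\mu$ is a sequence
$\langle d_a:a\in P_\kappa\mu\rangle$ with $d_a\subseteq a$. A set
$D\subseteq\mu$ is a \emph{branch} of the list if for each $u\in P_\kappa\mu$
there is $a\supseteq u$ with $d_a\cap u=D\cap u$. The cardinal $\kappa$ is
\emph{mildly $\mu$-ineffable} if every list on $P_\kappa\mu$ has a branch.
\end{defin}

\begin{thm}[Carr, \cite{Carr87}]
The analogue of $\Part(\kappa,\lambda)$ for triples implies that $\kappa$ is
mildly $\lambda$-ineffable.
\end{thm}

Fuchs and Minden \cite{FM} strengthened the conclusion, again using triples.

\begin{Q}\label{q2}
Does $\Part(\kappa,\lambda)$ imply that $\kappa$ is mildly
$\lambda$-ineffable?
\end{Q}

Our main result, Theorem~\ref{main}, says that if $\kappa$ is inaccessible and
$\Pkl\to\cofinal^2_{\lambda^{<\kappa}}$, then $\kappa$ is mildly
$\mu$-ineffable for every cardinal $\mu>\kappa$ with
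$2^{<\mu}\leq\lambda^{<\kappa}$. This answers Question~\ref{q1} positively in
$\ZFC$. It also answers Question~\ref{q2} positively whenever
$2^{<\lambda}\leq\lambda^{<\kappa}$, hence for all strong limit $\lambda$, and
for all $\lambda$ under $\GCH$. We do not decide Question~\ref{q2} without
this arithmetic hypothesis, and our method says nothing about the one-cardinal
relation $\kappa\to[\kappa]^2_\kappa$.

The proofs need only a weakening of the square bracket relation, for which the
implications reverse. We characterize it globally for every regular
uncountable $\kappa$ (Theorem~\ref{global}), and level by level for
inaccessible $\kappa$ under $\GCH$ (Corollary~\ref{gch}).

Throughout, $\kappa$ is a regular uncountable cardinal and
$\lambda\geq\kappa$ is a cardinal. Filters are proper. A set is
\emph{$F$-null} if its complement belongs to the filter $F$, and $F^+$ is the
collection of sets that are not $F$-null, the \emph{positive} sets. A filter
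on $\Pkl$ is \emph{fine} if it contains every \emph{cone}
$\{y:a\subseteq y\}$, where $a\in\Pkl$.

\section{Fans}

Of all the pairs from a cofinal set we shall only use those that join a small
family to one common upper bound. The resulting principle is in the spirit of
Matet's weak square bracket relations \cite{Matet08} and piece selection
principles \cite{MatetPS}.

\begin{defin}
$\Fan(\kappa,\lambda,\theta)$ asserts that for every $c:[\Pkl]^2\to\theta$
there are $\xi<\theta$ and a cofinal $H\subseteq\Pkl$ with the following
property. For each $E\subseteq H$ of size less than $\kappa$ there is
$y\in\Pkl$ such that $x\subsetneq y$ and $c(x,y)\neq\xi$ for all $x\in E$.
\end{defin}

Such a family $E$ has a strict upper bound in $H$. So
$\Pkl\to\cofinal^2_\theta$ implies $\Fan(\kappa,\lambda,\theta)$. Composing a
colouring with a surjection from $\theta'$ onto $\theta$ shows that
$\Fan(\kappa,\lambda,\theta)$ implies $\Fan(\kappa,\lambda,\theta')$ for
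$\theta\leq\theta'$.

It is convenient to express the principle through filters. Given
$c:[\Pkl]^2\to\theta$, put
\[
c_x^\xi=\{y\in\Pkl:x\subsetneq y\text{ and }c(x,y)=\xi\}.
\]

\begin{defin}
A filter $F$ on $\Pkl$ \emph{omits a colour of $c$} if there is $\xi<\theta$
such that $c_x^\xi$ is $F$-null for cofinally many $x$.
\end{defin}

\begin{lem}\label{filter}
$\Fan(\kappa,\lambda,\theta)$ holds if and only if for every
$c:[\Pkl]^2\to\theta$ some $\kappa$-complete fine filter omits a colour of
$c$.
\end{lem}

\begin{proof}
Let $\xi$ and $H$ witness the principle for $c$. The sets
\[
A_x=\{y:x\subsetneq y\text{ and }c(x,y)\neq\xi\}\qquad(x\in H)
\]
generate a $\kappa$-complete filter, since any fewer than $\kappa$ of them
meet. This filter is fine because $H$ is cofinal, and it makes $c_x^\xi$ null
for every $x\in H$.

Conversely, let $F$ be $\kappa$-complete and fine, and suppose that the set
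$H$ of those $x$ for which $c_x^\xi$ is $F$-null is cofinal. Then $A_x\in F$
for all $x\in H$, so any fewer than $\kappa$ of these sets meet.
\end{proof}

To refute the principle we must therefore defeat every $\kappa$-complete fine
filter with one colouring. We shall let the members of $x$ name objects that
describe parts of filters, and define $c(x,\cdot)$ so that it deals with all
the named objects together. Diagonalizing against the objects named by a set
is an old device; for a two-cardinal instance see Laver's colouring in
\cite[Theorem 3]{JS}.

\section{Saturated filters}

In this section the named objects are entire filters on a set much smaller
than $\lambda$. This gives a global result with no assumption on $\kappa$.

\paragraph{Disjoint refinements.}
Call a filter \emph{narrow} if there is a cardinal $\nu<\kappa$ such that
every family of pairwise disjoint positive sets has size at most $\nu$. We
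recall two classical facts; see \cite[Section 16]{Kan}.

\begin{lem}[Ulam, Tarski]\label{classical}
\begin{enumerate}
\item If $\kappa$ is a successor cardinal, then no $\kappa$-complete filter on
$\kappa$ containing the cobounded sets is narrow.
\item If $\kappa$ is inaccessible, then every narrow $\kappa$-complete filter
extends to a $\kappa$-complete ultrafilter.
\end{enumerate}
\end{lem}

\begin{proof}
The first clause is Ulam's theorem. We prove the second because the underlying
set $Z$ is arbitrary here. Let $G$ be the filter and let the infinite cardinal
$\nu<\kappa$ witness that it is narrow. If some positive set cannot be split
into two positive sets, then together with $G$ it generates the required
ultrafilter.

Otherwise build a binary tree of partitions of $Z$. At successor steps split
each positive piece into two positive pieces and leave the null pieces
unsplit. At limit steps take intersections. At level $\nu^+$ there are at most
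$2^{\nu^+}<\kappa$ pieces, so one of them is positive. The sets split off
along its branch are $\nu^+$ disjoint positive sets, a contradiction.
\end{proof}

The next lemma is a standard refinement argument of the kind used by
Baumgartner, Hajnal and M\'{a}t\'{e} \cite{BHM} and by Taylor \cite{Taylor}.

\begin{lem}\label{refine}
Let $\langle G_i:i\in I\rangle$ be a family of $\kappa$-complete filters on
$Z$, none of them narrow, with $|I|<\kappa$. Then there are pairwise disjoint
sets $B_i\in G_i^+$, for $i\in I$.
\end{lem}

\begin{proof}
We may assume that $I\subseteq\nu$ for an infinite cardinal $\nu<\kappa$. For
each $i\in I$ fix pairwise disjoint sets $A^i_\eta\in G_i^+$, for
$\eta<\nu^+$. Given $j\in I$, let $r(j)\leq j$ be the least $i\in I$ such that
$A^i_\eta\in G_j^+$ for $\nu^+$ many $\eta$. There is $\zeta<\nu^+$ such that
$A^i_\eta$ is $G_j$-null whenever $i<r(j)$ and $\eta\geq\zeta$.

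Choose distinct ordinals $\eta_j\in[\zeta,\nu^+)$ so that
$C_j=A^{r(j)}_{\eta_j}$ belongs to $G_j^+$, and put
\[
B_j=C_j\setminus\bigcup\{C_k:r(k)<r(j)\}.
\]
We have removed fewer than $\kappa$ sets, all $G_j$-null, so $B_j\in G_j^+$.
Let $j\neq k$. If $r(j)=r(k)$, then already $C_j\cap C_k=\emptyset$. If
$r(k)<r(j)$, then $B_j\cap C_k=\emptyset$. Hence the sets $B_j$ are pairwise
disjoint.
\end{proof}

\paragraph{A global characterization.}
We can now say exactly when the principle holds for unboundedly many
$\lambda$.

\begin{thm}\label{global}
The following are equivalent.
\begin{enumerate}
\item $\Fan(\kappa,\lambda,\kappa)$ holds for all $\lambda\geq\kappa$.
\item $\Fan(\kappa,\lambda,\lambda)$ holds for arbitrarily large $\lambda$.
\item Every $\kappa$-complete filter extends to a narrow $\kappa$-complete
filter.
\end{enumerate}
If $\kappa$ is inaccessible, they hold if and only if $\kappa$ is strongly
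compact.
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Assume (2), and suppose that $G$ is a $\kappa$-complete filter on $Z$ with no
narrow $\kappa$-complete extension. Take $\lambda\geq2^{2^{|Z|}}$ such that
$\Fan(\kappa,\lambda,\lambda)$ holds. Allowing repetitions, list the members
of $G$ as $\langle X_\alpha:\alpha<\lambda\rangle$ and the $\kappa$-complete
filters on $Z$ extending $G$ as $\langle G_\alpha:\alpha<\lambda\rangle$.
Choose $\pi:\Pkl\to Z$ with $\pi(y)\in X_\alpha$ for all $\alpha\in y$.

For each $x\in\Pkl$, Lemma~\ref{refine} with index set $x\times x$ provides
pairwise disjoint sets $B^x_{\alpha,\xi}\in G_\alpha^+$, for
$\alpha,\xi\in x$. Let $c(x,y)=\xi$ if $\pi(y)\in B^x_{\alpha,\xi}$ for some
$\alpha$, and let $c(x,y)=0$ if $\pi(y)$ is in none of these sets.

Let $F$ be a $\kappa$-complete fine filter and let $\xi<\lambda$. The filter
$\{B\subseteq Z:\pi^{-1}[B]\in F\}$ is $\kappa$-complete and extends $G$, so
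it equals some $G_\alpha$. Whenever $\alpha,\xi\in x$, we have
\[
c_x^\xi\supseteq\pi^{-1}[B^x_{\alpha,\xi}]\cap\{y:x\subsetneq y\}\in F^+.
\]
Thus $F$ omits no colour of $c$. This contradicts Lemma~\ref{filter} and
proves (3).

Assume (3). By Lemma~\ref{classical}, $\kappa$ is a limit cardinal. Extend the
filter generated by the cones of $\Pkl$ to a narrow $\kappa$-complete filter
$F$, with an infinite bound $\nu<\kappa$. Given $c:[\Pkl]^2\to\kappa$, let
$K(x)=\{\xi:c_x^\xi\in F^+\}$. Then $|K(x)|\leq\nu$ for every $x$. If $F$
omitted no colour, then each $\xi<\nu^+$ would belong to $K(x)$ for all $x$ in
some cone. Since $\nu^+<\kappa$, these cones have a common member $x$, and
$\nu^+\subseteq K(x)$. This is impossible, so (1) follows from
Lemma~\ref{filter}.

The last assertion follows from Lemma~\ref{classical}, since ultrafilters are
narrow.
\end{proof}

Inaccessibility cannot be dropped from Question~\ref{q1}. The usual chain
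condition argument shows this.

\begin{prop}
Let $\kappa$ be supercompact. After adding $\kappa$ Cohen reals,
$\Pkl\to\cofinal^2_{\omega_1}$ holds for every $\lambda\geq\kappa$.
\end{prop}

\begin{proof}
By Menas \cite{Menas}, there is a $\kappa$-complete fine ultrafilter $U$ on
$\Pkl$ containing a homogeneous set for each colouring of $[\Pkl]^2$ in two
colours. Let $\dot c$ name a colouring in $\omega_1$ colours. By the countable
chain condition, the ground model has a function $d:[\Pkl]^2\to\omega_1$ that
is forced to bound $\dot c$ on ground model pairs. For each $\beta<\omega_1$
take a member of $U$ homogeneous for the statement $d(x,y)=\beta$. Their
intersection $H$ belongs to $U$, and $d$ is constant on $[H]^2$. The set $H$
remains cofinal in the extension, and $\dot c$ is forced to be bounded on
$[H]^2$.
\end{proof}

\section{Trees of patterns}\label{patterns}

There are too many filters to name them all if we want a conclusion at
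$\lambda$ itself. Instead we attach a tree to each filter and name only
bounded parts of that tree. In this section $\kappa$ is inaccessible,
$\Lambda=\lambda^{<\kappa}$, and $\mu>\kappa$ is a cardinal with
$2^{<\mu}\leq\Lambda$. In particular $\mu\leq\Lambda$.

We use the following two results.

\begin{lem}[Free set theorem, see \cite{EHMR}]\label{free}
Let $\nu$ be an infinite cardinal, and let $\Phi$ assign to each
$\eta<\nu^{++}$ a subset of $\nu^{++}$ of size at most $\nu$. Then there is
$S\subseteq\nu^{++}$ of size $\nu^{++}$ such that $\zeta\notin\Phi(\eta)$ for
all distinct $\zeta,\eta\in S$.
\end{lem}

\begin{lem}[Kurepa, see \cite{Kan}, Section 7]\label{kurepa}
Let $\tau<\theta$ be infinite cardinals with $\theta$ regular. Every tree of
height $\theta$ whose levels have size less than $\tau$ has a cofinal branch.
\end{lem}

Fix a bijection $e:\Lambda\to\Pkl$, and for $x\in\Pkl$ put
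\[
x^*=\{\alpha<\Lambda:e(\alpha)\subseteq x\}.
\]
Then $|x^*|<\kappa$, and each $u\in P_\kappa\Lambda$ is contained in $x^*$ for
all $x$ in some cone.

\paragraph{The tree of a filter.}
Fix a family $\vec f=\langle f_y:y\in\Pkl\rangle$ of functions from $\mu$ to
$2$. A \emph{pattern} is a function $p:u\to2$ with $u\in P_\kappa\mu$. We
write $[p]=\{y:p\subseteq f_y\}$.

\begin{defin}
Let $F$ be a $\kappa$-complete fine filter on $\Pkl$. A pattern $p$ is
\emph{positive} if $[p]\in F^+$. For $\gamma\leq\mu$, let
\[
T_F(\gamma)=\{b\in{}^\gamma2:b\res u\text{ is positive for every }
u\in P_\kappa\gamma\}.
\]
The filter $F$ is \emph{thin for $\vec f$} if for every $\delta<\mu$ there is a
cardinal $\nu<\kappa$ such that $|T_F(\gamma)|\leq\nu$ for all
$\gamma\leq\delta$.
\end{defin}

The empty pattern is positive, and so is every restriction of a positive
pattern. The sets $T_F(\gamma)$ are the levels of a tree under end-extension.

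\begin{lem}\label{extend}
If $p$ is positive and $\dom(p)\subseteq u\in P_\kappa\mu$, then $p$ has a
positive extension with domain $u$.
\end{lem}

\begin{proof}
The set $[p]$ is the union of the sets $[q]$, where $q\supseteq p$ has domain
$u$. There are at most $2^{|u|}<\kappa$ of these, so they cannot all be null.
\end{proof}

\paragraph{The colouring.}
The objects named by $x$ will now live on different levels. A node chosen for
one of them could therefore lie below a node chosen for another. The free set
theorem lets us avoid this.

\begin{lem}\label{colouring}
There is $c:[\Pkl]^2\to\Lambda$ such that every $\kappa$-complete fine filter
that omits a colour of $c$ is thin for $\vec f$.
\end{lem}

\begin{proof}
Call a set $C$ a \emph{candidate} if
\begin{itemize}
\item $|C|=\kappa$ and $C\subseteq\bigcup_{\gamma\leq\delta}{}^\gamma2$ for
some $\delta<\mu$, and
\item for every cardinal $\nu<\kappa$, the set $C$ has $\nu$ members of the
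same length.
\end{itemize}
For each $\delta$ there are at most $2^{|\delta|+\kappa}\leq2^{<\mu}$
candidates. So we can list all of them, possibly with repetitions, as
$\langle C_\alpha:\alpha<\Lambda\rangle$.

Fix $x\in\Pkl$ and let $\nu=|x^*|+\aleph_0$. For every $\alpha\in x^*$ choose
distinct sequences $b^\alpha_\eta\in C_\alpha$, for $\eta<\nu^{++}$, whose
common length depends only on $\alpha$. Put
\[
\Phi(\eta)=\{\zeta<\nu^{++}:b^\alpha_\zeta\subseteq b^\beta_\eta
\text{ for some }\alpha,\beta\in x^*\}.
\]
Given $\alpha$, $\beta$ and $\eta$, at most one $\zeta$ satisfies
$b^\alpha_\zeta\subseteq b^\beta_\eta$. Hence $|\Phi(\eta)|\leq\nu$. Let $S$ be
as in Lemma~\ref{free}, choose an injection $h:x^*\times x^*\to S$, and put
\[
b_{\alpha,\xi}=b^\alpha_{h(\alpha,\xi)}\in C_\alpha
\qquad(\alpha,\xi\in x^*).
\]
For distinct pairs of indices, neither of the two sequences is an initial
segment of the other. They therefore disagree at some point of their common
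domain. Let $u\in P_\kappa\mu$ contain such a point for every two of the
sequences, and let
\[
p^x_{\alpha,\xi}=b_{\alpha,\xi}\res\bigl(u\cap\dom(b_{\alpha,\xi})\bigr).
\]
The sets $[p^x_{\alpha,\xi}]$, for $\alpha,\xi\in x^*$, are pairwise disjoint.
Define $c(x,y)=\xi$ if $y\in[p^x_{\alpha,\xi}]$ for some $\alpha$, and
$c(x,y)=0$ if $y$ is in none of these sets.

Suppose that $F$ is a $\kappa$-complete fine filter that is not thin for
$\vec f$, and let $\delta<\mu$ witness this. For each cardinal $\nu<\kappa$
choose $\nu$ members of a single level $T_F(\gamma)$ with $\gamma\leq\delta$.
Together these sequences form a candidate, say $C_\alpha$.

Let $\xi<\Lambda$. For all $x$ in some cone we have $\alpha,\xi\in x^*$. For
such an $x$, the pattern $p^x_{\alpha,\xi}$ is a restriction of a member of
$C_\alpha$, so it is positive. Consequently
\[
c^\xi_x\supseteq[p^x_{\alpha,\xi}]\cap\{y:x\subsetneq y\}\in F^+.
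\]
Thus $F$ omits no colour of $c$.
\end{proof}

\paragraph{Reaching the top.}
Thinness only bounds the levels from above. We next show that it also keeps
them from being empty.

\begin{lem}\label{top}
Let $F$ be thin for $\vec f$. Then $T_F(\delta)\neq\emptyset$ for every
$\delta<\mu$. If $\kappa$ is weakly compact, then also
$T_F(\mu)\neq\emptyset$.
\end{lem}

\begin{proof}
We prove by induction on $\delta\leq\mu$ that every positive pattern $p$ with
$\dom(p)\subseteq\delta$ extends to a member of $T_F(\delta)$. Weak
compactness is assumed only when $\delta=\mu$. The case $\delta=0$ is trivial.

\smallskip
\noindent\emph{Case 1: $\delta$ is a successor, or a limit with
$\cof(\delta)<\kappa$.}
Choose $\Gamma\subseteq\delta$ of size less than $\kappa$ such that each
$\beta<\delta$ satisfies $\beta\leq\gamma$ for some $\gamma\in\Gamma$. The
levels $T_F(\gamma)$, for $\gamma\in\Gamma$, have size less than $\kappa$. So
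there is $u\in P_\kappa\delta$ containing $\dom(p)\cup\Gamma$ such that, for
every $\gamma\in\Gamma$, distinct members of $T_F(\gamma)$ differ on
$u\cap\gamma$. By Lemma~\ref{extend}, $p$ has a positive extension $q$ with
domain $u$. By the induction hypothesis and the choice of $u$, for each
$\gamma\in\Gamma$ exactly one $b_\gamma\in T_F(\gamma)$ extends
$q\res\gamma$.

Let $R$ be the set of positive patterns $r\supseteq q$ with
$\dom(r)\subseteq\delta$. If $r\in R$ and $\gamma\in\Gamma$, then
$r\res\gamma$ extends to a member of $T_F(\gamma)$, and this member must be
$b_\gamma$. So $r$ agrees with $b_\gamma$ below $\gamma$ and with $q$ at
$\gamma$. It follows that $b=\bigcup R$ is a function. By
Lemma~\ref{extend}, every $v\in P_\kappa\delta$ is contained in the domain of
some member of $R$. Hence $\dom(b)=\delta$ and every such $b\res v$ is
positive. That is, $p\subseteq b\in T_F(\delta)$.

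\smallskip
\noindent\emph{Case 2: $\cof(\delta)\geq\kappa$.}
Let $\langle\gamma_i:i<\cof(\delta)\rangle$ be increasing and cofinal in
$\delta$, with $\dom(p)\subseteq\gamma_0$. Consider the tree whose $i$th level
is
\[
\{b\in T_F(\gamma_i):p\subseteq b\}.
\]
Its levels are nonempty by the induction hypothesis, and they have size less
than $\kappa$. Every member of $P_\kappa\delta$ is bounded in $\delta$, so the
union of any cofinal branch belongs to $T_F(\delta)$. It remains to find a
cofinal branch.

If $\cof(\delta)>\kappa$, apply Lemma~\ref{kurepa} with $\tau=\kappa$. If
$\cof(\delta)=\kappa$ and $\delta<\mu$, then by thinness one infinite cardinal
$\nu<\kappa$ bounds the size of all the levels, and Lemma~\ref{kurepa} applies
with $\tau=\nu^+<\kappa$. Finally, if $\cof(\delta)=\kappa$ and $\delta=\mu$,
we have a $\kappa$-tree, and weak compactness supplies the branch.
\end{proof}

\section{The main result}

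\paragraph{Mild ineffability.}
We need two standard consequences of mild ineffability.

\begin{lem}[see \cite{DZ,Carr85}]\label{mild}
\begin{enumerate}
\item $\kappa$ is mildly $\kappa$-ineffable if and only if it is weakly
compact.
\item If $\kappa$ is mildly $\mu$-ineffable and $2^{|Z|}\leq\mu$, then every
$\kappa$-complete filter on $Z$ extends to a $\kappa$-complete ultrafilter.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), see \cite{Carr85} or \cite[Section 7]{MatetPS}. For (2), let $G$ be
the filter and list the subsets of $Z$ as
$\langle A_\alpha:\alpha<\mu\rangle$. For $a\in P_\kappa\mu$ choose
$z_a\in Z$ lying in every $A_\alpha\in G$ with $\alpha\in a$, and put
$d_a=\{\alpha\in a:z_a\in A_\alpha\}$. Let $D$ be a branch of this list. On any
fewer than $\kappa$ indices, $D$ agrees with the principal ultrafilter at some
$z_a$, where $a$ contains those indices. So $\{A_\alpha:\alpha\in D\}$ is a
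$\kappa$-complete ultrafilter extending $G$.
\end{proof}

\begin{thm}\label{main}
Let $\kappa$ be inaccessible, and let $\mu>\kappa$ be a cardinal with
$2^{<\mu}\leq\lambda^{<\kappa}$. Suppose that
$\Pkl\to\cofinal^2_{\lambda^{<\kappa}}$, or just that
$\Fan(\kappa,\lambda,\lambda^{<\kappa})$ holds. Then $\kappa$ is weakly compact
and mildly $\mu$-ineffable.
\end{thm}

\begin{proof}
We keep the notation of Section~\ref{patterns}. Let $\delta$ be $\kappa$ or
$\mu$, and let $\langle d_a:a\in P_\kappa\delta\rangle$ be a list. For
$y\in\Pkl$, let $f_y:\mu\to2$ be the characteristic function of
$d_{y^*\cap\delta}$. Take the colouring $c$ that Lemma~\ref{colouring} provides
for this family. By Lemma~\ref{filter}, some $\kappa$-complete fine filter $F$
omits a colour of $c$. Hence $F$ is thin for $\vec f$.

Any $b\in T_F(\delta)$ yields a branch $D=b^{-1}[\{1\}]$ of the list. Indeed,
let $u\in P_\kappa\delta$. The positive set $[b\res u]$ meets every cone, so it
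contains some $y$ with $u\subseteq y^*$. Then $a=y^*\cap\delta$ contains $u$,
and $d_a\cap u=D\cap u$.

Apply this first with $\delta=\kappa$. Since $\kappa<\mu$, Lemma~\ref{top}
gives $T_F(\kappa)\neq\emptyset$. So every list on $P_\kappa\kappa$ has a
branch, and $\kappa$ is weakly compact by Lemma~\ref{mild}. Now take
$\delta=\mu$. The second part of Lemma~\ref{top} applies and gives
$T_F(\mu)\neq\emptyset$. Hence every list on $P_\kappa\mu$ has a branch.
\end{proof}

\paragraph{Consequences.}
The first corollary answers Question~\ref{q1} and extends
Theorem~\ref{matet} from two colours to the largest possible number.

\begin{cor}
If $\kappa$ is inaccessible and not strongly compact, then
$\Pkl\not\to\cofinal^2_{\lambda^{<\kappa}}$ for all sufficiently large
$\lambda$.
\end{cor}

\begin{proof}
By Lemma~\ref{mild}, there is a cardinal $\mu>\kappa$ such that $\kappa$ is not
mildly $\mu$-ineffable. Apply Theorem~\ref{main} to any
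$\lambda\geq2^{<\mu}$.
\end{proof}

The next one is our answer to Question~\ref{q2}.

\begin{cor}
If $\Part(\kappa,\lambda)$ holds and $2^{<\lambda}\leq\lambda^{<\kappa}$, then
$\kappa$ is mildly $\lambda$-ineffable.
\end{cor}

\begin{proof}
By \cite{Jech}, $\kappa$ is weakly compact, and in particular inaccessible. If
$\lambda=\kappa$, use Lemma~\ref{mild}. Otherwise use Theorem~\ref{main} with
$\mu=\lambda$.
\end{proof}

A single instance of the square bracket relation is already strong.

\begin{cor}
Suppose that $\kappa$ is inaccessible and that
$\Pkl\to\cofinal^2_{\lambda^{<\kappa}}$ for some $\lambda\geq2^\kappa$. Then
$\kappa$ is weakly compact. If moreover $2^\kappa=\kappa^+$, then every
$\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete
ultrafilter, and so $\kappa$ is measurable. In particular, in $L$ the relation
fails for all inaccessible $\kappa$ and all $\lambda>\kappa$.
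\end{cor}

\begin{proof}
Apply Theorem~\ref{main} with $\mu=\kappa^+$, and then Lemma~\ref{mild} with
$Z=\kappa$.
\end{proof}

Finally, under $\GCH$ the conclusion of Theorem~\ref{main} is the most that
fans can give, and the number of colours makes no difference to them.

\begin{cor}[$\GCH$]\label{gch}
Let $\kappa$ be inaccessible, $\lambda>\kappa$ and
$2\leq\theta\leq\lambda^{<\kappa}$. Then $\Fan(\kappa,\lambda,\theta)$ holds if
and only if $\kappa$ is mildly $\lambda^{<\kappa}$-ineffable.
\end{cor}

\begin{proof}
Let $\Lambda=\lambda^{<\kappa}$. Since $2^{<\Lambda}=\Lambda$, the forward
implication is Theorem~\ref{main} with $\mu=\Lambda$.

For the converse it is enough to treat $\theta=2$. Let $c:[\Pkl]^2\to2$, and
let $e:\Lambda\to\Pkl$ be a bijection. For $a\in P_\kappa\Lambda$ choose
$y_a\in\Pkl$ with $e(\alpha)\subsetneq y_a$ for all $\alpha\in a$, and put
\[
d_a=\{\alpha\in a:c(e(\alpha),y_a)=1\}.
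\]
Let $D$ be a branch of this list. The sets $H_1=e[D]$ and
$H_0=e[\Lambda\setminus D]$ cover $\Pkl$, so some $H_i$ is cofinal. Given
$E\subseteq H_i$ of size less than $\kappa$, let $u=e^{-1}[E]$ and pick
$a\supseteq u$ with $d_a\cap u=D\cap u$. Then $x\subsetneq y_a$ and
$c(x,y_a)=i$ for all $x\in E$. So $H_i$ and the colour $1-i$ witness
$\Fan(\kappa,\lambda,2)$ for $c$.
\end{proof}

\end{document}
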